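\documentclass[aps,prd,preprint,eqsecnum,amsmath,amssymb]{revtex4-2}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\bk}{|{\bf k}|}
\begin{document}

\title{The graviton plasma at next-to-leading order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the complete correction of relative order $GT^2$ to the
dynamics of slowly varying gravitational fields in a gas of thermal
gravitons. This requires the one-loop $T^2$ terms and the two-loop $T^6$
terms, both on a curved background. In the background Feynman gauge we show,
for any number of external gravitons, that the $T^6$ terms vanish and that
the $T^2$ terms are those of four photon fields minus six conformal scalars,
apart from a Weyl rescaling. In terms of the metric measured by freely
falling particles, the Friedmann equation becomes
$H^2=(8\pi^3G/45)\,T^4\,(1+2\pi GT^2/3)$. We obtain the corrected equation
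for gravitational waves on this background and solve it for long and short
wavelengths.
\end{abstract}
\maketitle

\section{Introduction}

A gas of gravitons at a temperature $T$ far below the Planck scale responds
to a gravitational field of momentum $k\ll T$ through hard thermal loops.
Their leading terms are proportional to $T^4$, do not depend on the gauge,
and are reproduced by the collisionless Boltzmann equation
\cite{Rebhan,BFT,KKR}. They are also Weyl invariant, so that flat space
results can be carried over to the expanding universe which the gas itself
generates \cite{KR}. The resulting theory of cosmological perturbations is
well understood \cite{KR,Weinberg,Ota}.

Much less is known at the next order. The $T^2$ terms due to thermal scalars
and photons were found in Ref.~\cite{Almeida}. Brandt and Frenkel \cite{BF}
computed the $T^2$ term of the self-energy due to thermal gravitons, in a
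general covariant gauge, and used it to correct the dispersion relations of
the plasma. They left out the two-loop graphs and the effect of the
curvature on long waves. On solutions of the field equations one has
$k^2\sim GT^4$, so that a one-loop term $T^2k^2$ is as large as a two-loop
term $GT^6$. Brandt, Cuadros-Melgar and Machado \cite{BCM}, who repeated the
calculation in the temporal gauge, stressed that the one-loop correction to
the plasma frequency is gauge dependent and only a partial result. Later
work has dealt with the logarithmic terms \cite{BFMS} and with the gradient
expansion for free gravitons in a given background \cite{Wigner}. Two-loop
hard thermal loops are available for scalar matter \cite{NRS} and for gauge
theories \cite{twoloop,Ekstedt}, but we know of no such result for
gravitons.

Our aim is to supply the missing contributions and obtain the full
correction of relative order $GT^2$. Since the background is curved, we need
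the Green functions with any number of external gravitons. We treat them all
at once by means of transport equations, a method familiar from gauge
theories at one \cite{BI} and two loops \cite{Ekstedt}. In the background
Feynman gauge the two-loop $T^6$ terms turn out to cancel, and the one-loop
$T^2$ terms reduce to those of conformally invariant matter. We then
eliminate the mean metric, which depends on the gauge, in favor of the
metric which governs the motion of particles. The outcome is the set of
field equations (\ref{main}). The terms that we keep are computed exactly.
Those that we drop are of relative order $(GT^2)^{3/2}$, up to logarithms.
As usual in hard thermal loop theory, this last statement is established by
power counting and is not a rigorous bound.

Section~\ref{s2} sets up the background gauge and the transport equations.
In Sect.~\ref{s3} we derive the one- and two-loop terms. In Sect.~\ref{s4}
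we obtain the field equations and apply them to the expansion of the
universe and to gravitational waves. Three appendices contain the power
counting and two explicit calculations.

\section{Background gauge and transport equations}
\label{s2}

We use the signature $(+,-,-,-)$, dimensional regularization, and the action
\begin{equation}
S_G=\frac{2}{\kappa^2}\int d^4x\sqrt{-g}\,R,\qquad \kappa^2=32\pi G,
\end{equation}
with $R$ positive in de Sitter space. We replace the metric by
$g_{\mu\nu}+\kappa\phi_{\mu\nu}$ and add the gauge fixing term
$\sqrt{-g}\,(\nabla^\nu\phi_{\mu\nu}-\frac12\nabla_\mu\phi^\nu_\nu)^2$ and
the corresponding ghosts. Referred to an orthonormal frame, the quadratic
Lagrangian is \cite{tHV}
\begin{equation}
{\cal L}_2=\tfrac12\sqrt{-g}\;\phi K(-\nabla^2-U)\phi,\qquad
K_{ab\,cd}=\tfrac12(\eta_{ac}\eta_{bd}+\eta_{ad}\eta_{bc}-\eta_{ab}\eta_{cd}),
\end{equation}
where $K^2=1$, and $U$ is a matrix linear in the curvature with $\tr U=6R$.
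The ghosts are vectors with an operator of the same form and $\tr U=-R$.
They have the Bose distribution and count with weight $-2$.

As is done for heat kernel coefficients \cite{CD}, we attach three numbers
to any such operator. The first is the number $N$ of components. The second
is the index $I$, which is the ratio of $\tr(M_{ab}M_{cd})$ to its value for
a vector, $M_{ab}$ being the Lorentz generators. The third is defined by
$\tr U=uR$. The triple $(N,I,u)$ is $(10,6,6)$ for $\phi_{ab}$ and
$(4,1,-1)$ for the ghosts. A photon in the Feynman gauge has $(4,1,1)$, and
its ghosts have $(1,0,0)$. Subtracting the ghosts, we find
\begin{equation}\label{weights}
\hbox{graviton: }(2,4,8),\qquad
\hbox{photon: }(2,1,1),\qquad
\hbox{conformal scalar: }(1,0,\tfrac16).
\end{equation}

We take as variables the frame components of the fields multiplied by
$(-g)^{1/4}$. The Wigner transform (Weyl symbol) of $-\nabla^2-U$ is then
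exactly $D=D_0+D_1+D_2$, where
\begin{equation}\label{symbol}
D_0=g^{\mu\nu}p_\mu p_\nu,\qquad D_1=2\,p\cdot A,\qquad D_2=A\cdot A-U-s.
\end{equation}
Here $A_\mu=i\omega_\mu$ is the spin connection, a linear combination of the
$M_{ab}$. The function $s$ contains two derivatives of the metric and is the
same for all fields. It is a total derivative if $\sqrt{-g}=1$.

Let $W(x,p)$ be the Wigner transform of the thermal part of the propagator,
with one index lowered by $K$. The background is taken to be flat in the
remote past, where
\begin{equation}\label{initial}
W=2\pi\delta(p^2)\,n(|p_0|)\;{\bf 1},\qquad n(E)=\frac{1}{e^{E/T}-1}.
\end{equation}
The appearance of the unit matrix is the reason for our choice of gauge.
The wave equation implies
\begin{equation}\label{moyal}
D\star W-W\star D=0,\qquad a\star b=ab+\tfrac i2\{a,b\}+\cdots,
\end{equation}
where $\star$ is the Moyal product and $\{\,,\}$ the Poisson bracket.

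The induced energy-momentum tensor is defined by the expectation value of
the variation of the action,
$\delta\Gamma=-\frac12\int d^4x\sqrt{-g}\,T^{\mu\nu}\delta g_{\mu\nu}$. Its
expansion in powers of $g_{\mu\nu}-\eta_{\mu\nu}$ generates the retarded
$n$-graviton functions. At one loop,
\begin{equation}\label{dGamma}
\delta\Gamma=\frac12\int_{x,p}\tr(\delta D\,W),\qquad
\int_{x,p}\equiv\int d^4x\int_p,\qquad \int_p\equiv\int\frac{d^4p}{(2\pi)^4}.
\end{equation}

In the next section the background is arbitrary, not necessarily weak, and
varies on a scale $1/k$. We expand in $k/T$ with loop momenta of order $T$.
The relation $k^2\sim GT^4$ is imposed afterwards, when the expansion
parameter becomes
\begin{equation}\label{eps}
\epsilon\equiv\frac{\kappa^2T^2}{12}=\frac{8\pi}{3}GT^2\sim\frac{k^2}{T^2}.
\end{equation}

\section{The one- and two-loop terms in a curved background}
\label{s3}

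We begin with the one-loop terms. Write $W=W_0+W_1+W_2+\cdots$, with $W_j$
of relative order $(k/T)^j$. At each order, Eq.~(\ref{moyal}) is a first
order differential equation along the geodesic flow generated by $D_0$. Its
solution is therefore fixed by (\ref{initial}). The lowest order reads
$\{D_0,W_0\}-i[D_1,W_0]=0$ and is solved by $W_0=w\,{\bf 1}$, where
\begin{equation}\label{w}
\{D_0,w\}=0,\qquad D_0\,w=0,\qquad w(x,-p)=w(x,p).
\end{equation}
The last two properties hold initially and are preserved by the flow. We
shall also need the scalar
\begin{equation}
\chi(x)=\frac{1}{\sqrt{-g}}\int_p w(x,p),
\end{equation}
which equals $T^2/12$ in equilibrium.

The next order of (\ref{moyal}) is
\begin{equation}\label{W1}
\{D_0,W_1\}-i[D_1,W_1]+\{D_1,w\}=0.
\end{equation}
This equation closes in the Lorentz algebra. Hence $W_1=w^{ab}M_{ab}$, with
functions $w^{ab}$ which are the same in all representations. In particular
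$\tr W_1=0$. Of the following order we only need the trace, from which the
matrix commutators and the even terms of the Moyal product drop out:
\begin{equation}\label{W2}
\{D_0,\tr W_2\}+\tr\{D_1,W_1\}+\{\tr D_2,w\}+N\{D_0,w\}_3=0.
\end{equation}
Here $\{\,,\}_3$ denotes the third order term of the Moyal bracket. To the
same accuracy, Eq.~(\ref{dGamma}) is
\begin{equation}\label{dGamma2}
\delta\Gamma=\frac12\int_{x,p}\left[\delta D_0\,(Nw+\tr W_2)
+\tr(\delta D_1W_1)+w\,\tr\delta D_2\right].
\end{equation}

Every source in (\ref{W2}), and hence every term in (\ref{dGamma2}), is a
field independent expression multiplied by $N$, $I$ or $u$. Through order
$T^2$, therefore, $\delta\Gamma$ is a linear function of $(N,I,u)$. The part
proportional to $u$ is $-\frac12u\,\delta\Gamma_R$, where
\begin{equation}\label{GR}
\delta\Gamma_R=\int d^4x\sqrt{-g}\,\chi\,\delta R+\int_{x,p}y\,\delta D_0,
\qquad \{D_0,y\}+\{R,w\}=0.
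\end{equation}
The triples (\ref{weights}) satisfy
$(2,4,8)=4\,(2,1,1)-6\,(1,0,\frac16)+(0,0,5)$. Denoting the photon and the
conformal scalar by $\gamma$ and $s$, we conclude that
\begin{equation}\label{oneloop}
\delta\Gamma_{\hbox{\scriptsize 1-loop}}
=4\,\delta\Gamma_\gamma-6\,\delta\Gamma_s-\tfrac52\,\delta\Gamma_R
\end{equation}
through order $T^2$, and to all orders in the background field. The thermal
parts of $\delta\Gamma_\gamma$ and $\delta\Gamma_s$ are Weyl invariant,
because the trace anomaly does not depend on the state.

We turn to the two-loop graphs. There is one with a quartic vertex, and
there are two with a pair of cubic vertices joined by three lines, with or
without ghosts. Each propagator is the sum of a vacuum part and a thermal
part, and the latter is on shell. The $T^6$ terms come from the region where
the loop momenta are of order $T$ and are not parallel. The other regions
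give at most $GT^5k$ (Appendix~\ref{appA}).

If only one line is thermal, the remaining loop is a vacuum integral. After
expansion in the soft momenta it depends on a single null vector, and so it
has no scale and vanishes. If two lines are thermal, with momenta $p$ and
$q$, the third line has virtuality $2p\cdot q\sim T^2$. It then has no
thermal part, and its gradient expansion is local. To leading order in the
gradients, the graphs thus add up to
\begin{equation}\label{Y}
Y=\frac12\int\frac{d^4x}{\sqrt{-g}}\int_p\int_q
V(p,q)\,[W(x,p),W(x,q)].
\end{equation}
The bilinear form $V$ is the flat space tree amplitude for forward
scattering, summed over gravitons and ghosts. It does not contain the
singular exchange of a soft graviton, which is one-particle reducible and is
accounted for by the background.

A variation of the metric can act on $V$ and the measure in (\ref{Y}), or on
one of the thermal lines. In the second case the rest of the graph is a
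self-energy insertion $D\to D+\Sigma$. It is defined by
$\delta Y=\frac12\int_{x,p}\Tr(\Sigma\,\delta W)$ at fixed metric, where Tr
is the tensor trace minus twice the ghost trace. Calling $\Delta W$ the
change of $W$ to first order in $\Sigma$, we have
\begin{equation}\label{twoparts}
\delta\Gamma_{\hbox{\scriptsize 2-loop}}
=(\delta Y)_W+\frac12\int_{x,p}\Tr(\delta D\,\Delta W).
\end{equation}

Since $\Sigma\sim GT^4$, the commutator $[\Sigma,W_0]$ in (\ref{moyal})
could produce a term $\Delta W\sim(GT^3/k)\,w$. It vanishes because $W_0$ is
proportional to the unit matrix. Hence $\Delta W\sim GT^2w$, and the $T^6$
part of the last term in (\ref{twoparts}) involves only $\delta D_0$ and
$\Tr\Delta W$. The commutators $[D_1,\Delta W]$ and $[\Sigma,W_1]$ are
traceless, so that
\begin{equation}\label{DW}
\{D_0,\Tr\Delta W\}+\{\Tr\Sigma,w\}=0.
\end{equation}
Both parts of (\ref{twoparts}) are now determined by one symmetric function,
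$v(p,q)=V(p,q)[{\bf 1},{\bf 1}]$.

This function is a Lorentz scalar, and every vertex carries two derivatives.
The quartic vertex therefore contributes a linear combination of $p^2$,
$q^2$ and $p\cdot q$. The other graphs contribute homogeneous quadratic
polynomials in these variables, divided by $(p\pm q)^2$. For $p^2=q^2=0$ it
follows that
\begin{equation}\label{v}
v(p,q)=\hbox{const}\times\kappa^2\,p\cdot q,
\end{equation}
which is odd in $q$. But $w$ is even, so only the part $\bar v$ of $v$ which
is even in each momentum contributes. By (\ref{v}) this part vanishes on
shell, and we can write
\begin{equation}\label{vbar}
\bar v(p,q)=p^2f(p,q)+q^2f(q,p),
\end{equation}
with $f$ regular near the mass shell for $p\cdot q\neq0$. Using $D_0w=0$, we
get
\begin{equation}\label{z}
\tfrac12\Tr\Sigma=z\,D_0,\qquad
z(x,p)=\frac{1}{\sqrt{-g}}\int_q f(p,q)\,w(x,q).
\end{equation}
For the same reason, the variation at fixed $W$ must act on the explicit
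factor $p^2$ or $q^2$ in (\ref{vbar}), which gives
\begin{equation}\label{dY}
(\delta Y)_W=\int_{x,p}z\,w\,\delta D_0 .
\end{equation}

It remains to solve (\ref{DW}). From (\ref{w}) and $\{z,D_0w\}=0$ we have
\begin{equation}\label{rescale}
\{zD_0,w\}=D_0\{z,w\}=w\{D_0,z\}=\{D_0,zw\}.
\end{equation}
With the interaction switched on adiabatically, the solution is therefore
$\frac12\Tr\Delta W=-zw$. Its contribution to (\ref{twoparts}) cancels
(\ref{dY}), and we arrive at
\begin{equation}\label{twoloop}
\delta\Gamma_{\hbox{\scriptsize 2-loop}}^{\,T^6}=0
\end{equation}
for an arbitrary background. Thus, in this gauge, no $n$-graviton function
has a two-loop $T^6$ term.

For the applications we need the quadratic part of the $T^2$ term in
$4\Gamma_\gamma-6\Gamma_s$. Consider the metric
\begin{equation}\label{pert}
ds^2=(1+2\Psi)\,d\eta^2+2V_i\,d\eta\,dx^i
-[(1-2\Phi)\delta_{ij}+h_{ij}]\,dx^idx^j,
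\end{equation}
with $V_i$ transverse and $h_{ij}$ transverse and traceless. We show in
Appendix~\ref{appC} that
\begin{equation}\label{quad}
\Gamma^{T^2}=\frac{T^2}{24}\int_k{\bf k}^2\left[r^2F_A|h_{ij}|^2
+2F_B|V_i|^2+\frac{8F_C}{3r^2}|\Psi+\Phi|^2\right],
\end{equation}
where
\begin{align}
F_A&=\tfrac54-2r^2L+\tfrac1{24}r^2-\tfrac18r^4L,\nonumber\\
F_B&=\tfrac14+\tfrac54r^2L-\tfrac16r^2+\tfrac12r^4L,\label{F}\\
F_C&=\tfrac32r^2L+\tfrac14r^2-\tfrac34r^4L,\nonumber
\end{align}
and
\begin{equation}
\zeta=\frac{k_0}{\bk},\qquad r^2=\zeta^2-1,\qquad
L=\frac{\zeta}{2}\log\frac{\zeta+1}{\zeta-1}-1.
\end{equation}
In the field equations these kernels are retarded, $k_0\to k_0+i0$.

The three functions which multiply $k^2/T^2$ in the dispersion relations of
Ref.~\cite{BF} are, apart from a common factor, $1-4F_A$, $1-4F_B$ and
$1-4F_C$. The non-local terms found there by a diagrammatic calculation
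therefore have the same form as ours. The common constant amounts to a
different value of $u$.

\section{The field equations and the modes of the plasma}
\label{s4}

By Eqs.~(\ref{oneloop}) and (\ref{twoloop}), the mean metric obeys
\begin{equation}\label{eom}
\delta S_G+4\,\delta\Gamma_\gamma-6\,\delta\Gamma_s
-\tfrac12(u-3)\,\delta\Gamma_R=0,\qquad u=8,
\end{equation}
with an error of relative order $\epsilon^{3/2}$. The leading
energy-momentum tensor is traceless, so that $R=O(\epsilon k^2)$ on
solutions. Terms of the form $\chi R$ are then of relative order
$\epsilon^2$. The source of $y$ in (\ref{GR}) is likewise negligible, and
$y$ can only represent a change of the initial distribution. Thus
$\delta\Gamma_R$ reduces to $\int d^4x\,\chi\,\delta(\sqrt{-g}R)$.

Now the rescaling $g_{\mu\nu}\to(1+\sigma)g_{\mu\nu}$ adds
$\int d^4x\sqrt{-g}\,\sigma R/16\pi G$ to $S_G$, to first order in $\sigma$,
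and leaves $\delta\Gamma_\gamma$ and $\delta\Gamma_s$ unchanged. It follows
that, for any constant $\alpha$,
\begin{equation}\label{frames}
(1-8\pi G\alpha\chi)\,g_{\mu\nu}\quad
\hbox{obeys (\ref{eom}) with}\quad u=8-\alpha .
\end{equation}
For $\alpha=5$ we obtain a metric $\bar g_{\mu\nu}$ whose source is Weyl
invariant.

The mean metric is not an observable at this order, since a change of gauge
redefines it by terms of order $GT^2$ \cite{KKR}. We therefore ask which
metric is seen by a test particle. As shown in Appendix~\ref{appB}, a
minimally coupled scalar particle of any mass $m$, including $m=0$, has the
mass shell $g^{\mu\nu}p_\mu p_\nu=m^2(1-48\pi G\chi)$. All such particles
follow the geodesics, and measure the proper time, of
\begin{equation}\label{ghat}
\hat g_{\mu\nu}=(1-48\pi G\chi)\,g_{\mu\nu}.
\end{equation}
Our result for the field equations is then
\begin{equation}\label{main}
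{\cal G}_{\mu\nu}[\bar g]
=8\pi G\left(4\,T^{\gamma}_{\mu\nu}[\bar g]-6\,T^{s}_{\mu\nu}[\bar g]\right),
\qquad
\hat g_{\mu\nu}=(1-8\pi G\chi)\,\bar g_{\mu\nu}.
\end{equation}
Here ${\cal G}_{\mu\nu}$ is the Einstein tensor, and $T^\gamma_{\mu\nu}$ and
$T^s_{\mu\nu}$ are the thermal energy-momentum tensors of free photons and
free conformal scalars, taken through order $T^2$.

Since $\hat g_{\mu\nu}$ is defined by measurements, it may be computed in
any gauge, and we have used only one. There is an independent check of the
cancellation of the gauge dependence. According to (\ref{frames}), the gauge
dependent numbers $u=8$ and $\alpha=6$ combine to give $u=2$ for
$\hat g_{\mu\nu}$. In Appendix~\ref{appB} we recover this value from the
known on-shell cross section for the scattering of gravitons by a mass.

Consider first a homogeneous and spatially flat universe,
$\bar g_{\mu\nu}=a^2(\eta)\eta_{\mu\nu}$. The state is prepared by letting
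$a$ tend to a constant in the remote past. Spatial momenta are conserved
during this stage, so the distribution remains a Planck distribution with a
constant comoving temperature $T_0$. By Weyl invariance the source in
(\ref{main}) follows from its flat space value, which has no $T^2$ term.
Hence
\begin{equation}
a=a_1\eta,\qquad a_1^2=\frac{8\pi G}{3}\rho_0,\qquad
\rho_0=\frac{\pi^2T_0^4}{15},\qquad
\epsilon=\frac{b}{\eta^2},\qquad b\equiv\frac{T_0^2}{\rho_0}.
\end{equation}
The measured scale factor is
$\hat a=a\,(1-\epsilon/8)=a_1(\eta-b/8\eta)$, and the measured temperature
is $T=T_0/\hat a$. With $H=\hat a'/\hat a^2$ and
$\hat a'=a_1(1+\epsilon/8)$, we find the corrected Friedmann equation
\begin{equation}\label{friedmann}
H^2=\frac{8\pi^3G}{45}\,T^4\left(1+\frac{2\pi}{3}GT^2\right).
\end{equation}

Weyl invariance also tells us that the $T^2$ term for perturbations of this
universe is given by (\ref{quad}) with $T\to T_0$, with all curvature
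effects included. Adding its variation to the leading order equations of
Ref.~\cite{KR} gives the complete equations for the scalar, vector and
tensor modes. We work out the tensor modes, for which $h_{ij}$ is the same
in $\bar g_{\mu\nu}$ and $\hat g_{\mu\nu}$.

Writing $\bar g_{ij}=-a^2(e^h)_{ij}$, the quadratic Einstein action is
$(\rho_0/24)\int d^4x\,\eta^2\,\partial_\mu h_{ij}\partial^\mu h_{ij}$. The
thermal terms are $(\rho_0/24)\int_k(-M+b\,k^2F_A)|h_{ij}|^2$, where
$M=2-r^2+3r^4L$ is the leading kernel (Appendix~\ref{appC}). Let
$\langle\cdots\rangle$ denote the average over $-1\le c\le1$. The identities
\begin{equation}\label{ident}
\left\langle\frac{\zeta(1-c^2)}{\zeta-c}\right\rangle=1-r^2L,\qquad
\left\langle\frac{\zeta(1-c^2)^2}{\zeta-c}\right\rangle=\frac M3
\end{equation}
give
\begin{equation}
F_A=-\frac23+\left\langle\frac{\zeta}{\zeta-c}
\left[2(1-c^2)-\frac18(1-c^2)^2\right]\right\rangle .
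\end{equation}
The retarded operator $\zeta/(\zeta-c)$ takes $h(\eta)$ into
$\int^\eta d\tau\,e^{-ic\xi}h'(\tau)$, with $\xi=\bk(\eta-\tau)$. The
averages over $c$ then yield spherical Bessel functions. For a wave which
vanishes at early times, and after its source has ceased to act, we obtain
\begin{multline}\label{wave}
(\eta^2h')'+{\bf k}^2\eta^2h
+24\int^\eta d\tau\,\frac{j_2(\xi)}{\xi^2}\,h'(\tau)\\
=b\left\{\frac23\,\Box h-\int^\eta d\tau
\left[\frac{4j_1(\xi)}{\xi}-\frac{j_2(\xi)}{\xi^2}\right]
(\Box h)'(\tau)\right\},
\end{multline}
where $\Box h=h''+{\bf k}^2h$. The left hand side is the known leading order
equation \cite{KR,Weinberg}. The right hand side is its complete correction
of order $GT^2$, and is to be treated as a perturbation.

For long wavelengths, $\bk\eta\to0$, Eq.~(\ref{wave}) becomes local:
\begin{equation}
\left[\left(\eta^2+\tfrac35b\right)h'\right]'+\tfrac85\,h=0 .
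\end{equation}
Substituting $h=\eta^\beta(1+C\epsilon)$, we find
\begin{equation}
\beta=-\frac12\pm i\nu,\qquad \nu=\sqrt{\frac{27}{20}},\qquad
C=\frac35\,\frac{\beta+4/5}{1-2\beta}=\frac{-63\pm78\,i\nu}{470},
\end{equation}
so that
\begin{equation}
h\propto\frac{1}{\sqrt\eta}\left(1-\frac{63}{470}\,\epsilon\right)
\cos\left[\nu\left(\log\eta+\frac{39}{235}\,\epsilon\right)
+\hbox{const}\right].
\end{equation}
This is the plasma oscillation of the gas. Its frequency is the derivative
of the phase with respect to the proper time $\int\hat a\,d\eta$. Using
$\hat a\eta H=1+\epsilon/4$, we get
\begin{equation}\label{plasma}
\omega_{pl}=\sqrt{\frac{27}{20}}\;H\left(1-\frac{1094\,\pi}{705}\,GT^2\right).
\end{equation}
This replaces the one-loop plasma frequencies of Refs.~\cite{BF,BCM}. Their
leading value, $\omega_{pl}^2=\frac{44}{15}H^2$, already differs from
(\ref{plasma}), because a locally flat approximation fails for frequencies
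of order $H$.

For short wavelengths we set $h=B(\eta)e^{-i\bk\eta}$, expand to first order
in $b$, and then take $\bk\eta\gg1$. Acting on such a wave,
$r^2\sim1/\bk\eta$, so that $M\to2$ and $F_A\to\frac54$. The terms of
(\ref{wave}) which grow with $\bk$ give
$(\eta^2+\frac54b)B'+\eta B=0$. The correction thus multiplies the leading
order wave by $1-\frac58\epsilon$, apart from a constant and from terms
smaller by a factor $\log(\bk\eta)/\bk\eta$. Short waves travel along the
light cones of $\hat g_{\mu\nu}$, and the usual redshift factor of their
amplitude is changed according to
\begin{equation}
\frac{1}{\hat a}\;\longrightarrow\;\frac{1-2\pi GT^2}{\hat a}.
\end{equation}

The next corrections, of order $(GT^2)^{3/2}$, involve collisions and loops
of soft gravitons. They call for a resummed perturbation theory on the
expanding background, which we have not attempted.

\appendix

\section{Collinear and soft regions}
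\label{appA}

The cancellation which leads to (\ref{twoloop}) holds for any $\bar v$ of
the form (\ref{vbar}). It is therefore unaffected if small angles and small
momenta are removed by a smooth cutoff which is symmetric and even in $p$
and $q$. Here we estimate the removed regions, ignoring logarithms.

A hard line which absorbs soft momenta has a virtuality
$\lambda^2\sim Tk$. The local expansion of the third line fails when its
virtuality is also of this order, that is, when the three lines are parallel
to within an angle $(k/T)^{1/2}$. Let us boost along their common direction
by a factor $(T/k)^{1/2}$, as in the treatment of vacuum polarization in
Ref.~\cite{HS}. All components of the three momenta become $O(\lambda)$. The
Riemann tensor has boost weight at most two, so its components are at most
$k^2(T/k)=\lambda^2$. Each further derivative costs at most a factor
$\lambda$. The matrix $W_1$ has boost weight at most one and the higher
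$W_j$ at most four, so none of them becomes larger than $W_0$. In normal
coordinates adapted to this frame there is thus a single scale $\lambda$.
Insertions of the background are of order one, and the two cubic vertices,
whose indices are all contracted, give $\kappa^2\lambda^4$.

The integration over the total momentum gives $T^2\lambda^2$, and that over
the relative momentum gives $\lambda^4$. The vertex $\delta D_0$ gives
$T^2$, and there are four propagators. The collinear region therefore
contributes at most
\begin{equation}
T^2\lambda^2\cdot\lambda^4\cdot T^2\cdot\lambda^{-8}\cdot\kappa^2\lambda^4
\sim GT^5k .
\end{equation}

A line with momentum of order $k$ has occupation number $T/k$, so that
$\kappa^2\langle\phi^2\rangle_{soft}\sim GTk$. We assume that the soft modes
are not excited above this thermal level. Summed over all attachments, a
soft line couples to a hard loop through hard thermal loop vertices, which
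are of order $T^4$ for any number of legs \cite{BFT,KKR}. This again gives
$GT^5k$. A single soft loop gives $Tk^3$. For $k^2\sim GT^4$, all these
terms are of order $\epsilon^{3/2}T^4$, while the one-loop $k^4\log T$ term
is of order $\epsilon^2T^4$.

Finally, consider further hard loops. For $k^2\sim GT^4$ the self-energy
$\Sigma$ is of the same order as $D_2$. By Eq.~(\ref{W2}) it then enters at
order $\epsilon$ only linearly, so repeated insertions are of higher order.
The two-loop self-energy of a hard line is of order $G^2T^6$. Its absorptive
part is a collision term, to be compared with $p\cdot\partial\sim Tk$, and
the ratio is once more $\epsilon^{3/2}$.

\section{The metric seen by a test particle}
\label{appB}

The self-energy of a scalar particle in a bath of gravitons was studied in
flat space in Ref.~\cite{APV}. We need it for a general distribution $w$ and
to lowest order in the gradients, so we can work in a local inertial frame.
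The thermal graviton propagator is $K_{\mu\nu\,\alpha\beta}\,w$.

In $\frac12\sqrt{-g}\,(g^{\mu\nu}\partial_\mu\psi\,\partial_\nu\psi
-m^2\psi^2)$, the terms of second order in $\phi$ add
$\kappa^2p_\mu p_\nu(\phi^{\mu\lambda}\phi_\lambda^\nu
-\frac12\phi^\lambda_\lambda\phi^{\mu\nu})$ to $p^2-m^2$, up to terms which
vanish on shell. Since
$\langle\phi^{\mu\lambda}\phi_\lambda^\nu\rangle=2\chi\eta^{\mu\nu}$ and
$\langle\phi^\lambda_\lambda\phi^{\mu\nu}\rangle=-\chi\eta^{\mu\nu}$, they
contribute $\frac52\kappa^2m^2\chi$.

The linear vertex is $-\kappa\,\phi^{\mu\nu}t_{\mu\nu}$. For $p^2=m^2$,
$q^2=0$ and $p'=p+q$,
\begin{equation}
t_{\mu\nu}=\tfrac12(p_\mu p'_\nu+p'_\mu p_\nu-\eta_{\mu\nu}\,p\cdot q),
\qquad tKt=\tfrac12m^4+2m^2\,p\cdot q .
\end{equation}
The exchange graph is $-\kappa^2\int_q w\;tKt/(2p\cdot q)$. The $m^4$ term
is odd in $q$ and drops out, leaving $-\kappa^2m^2\chi$. The mass shell is
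therefore
\begin{equation}
p^2-m^2+\tfrac32\kappa^2m^2\chi=0,
\end{equation}
which is $\hat g^{\mu\nu}p_\mu p_\nu=m^2$ for the metric (\ref{ghat}). By
the argument of Eq.~(\ref{rescale}), the terms which vanish on shell change
the normalization of the field but not the trajectories.

To check the value $u=2$, let a thermal particle of energy $E$ be deflected
through a small angle $\theta$ by the Newtonian potential $\Phi$ of a heavy
mass. The vertex which follows from (\ref{symbol}) is $-4E^2\Phi+D_1-U$,
and $R=2\nabla^2\Phi=-8E^2\Phi\sin^2(\theta/2)$. The trace of $D_1^2$ is
proportional to
$k^2\,p^\mu\delta g_{\mu a}\,\delta g^{a\nu}p_\nu
-(k^\mu\delta g_{\mu\nu}p^\nu)^2$, where $p$ is the mean momentum. This is
$O(\theta^4)$, because $\delta g_{\mu\nu}=2\Phi\,\delta_{\mu\nu}$. With
$N=2$, the trace of the squared vertex gives
\begin{equation}
\frac{d\sigma}{d\Omega}\propto
\frac{1-2u\sin^2(\theta/2)+\cdots}{\sin^4(\theta/2)} .
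\end{equation}
The known numerators are $\cos^4(\theta/2)$ for photons and
$\cos^8(\theta/2)+\sin^8(\theta/2)$ for gravitons \cite{Peters}. They
correspond to $u=1$, as in (\ref{weights}), and to $u=2$. The latter is the
value found for $\hat g_{\mu\nu}$, the metric in terms of which the mass has
no further coupling to $\chi$.

\section{The quadratic terms}
\label{appC}

The $T^2$ term has no tadpole in flat space. For photons and conformal
scalars its quadratic part is thus invariant under linearized coordinate and
Weyl transformations. It suffices to take $g^{\mu\nu}=(e^\gamma)^{\mu\nu}$
with $k_\mu\gamma^{\mu\nu}=\gamma^\mu_\mu=0$. Then $\sqrt{-g}=1$, while
$k\cdot A$, $R$ and $s$ vanish at first order. At second order,
\begin{equation}
\tr[A_\mu(k)A_\nu(-k)]=\tfrac12I\,k^2\,\gamma_{\mu a}\gamma^{*a}_\nu,\qquad
\int d^4x\,R=\tfrac14\int_kk^2\,\gamma_{\mu\nu}\gamma^{*\mu\nu}.
\end{equation}
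Let $D^{(j)}$ be the part of $D$ of order $j$ in $\gamma$. The forward
scattering form \cite{Almeida,BF} of the one-loop action is
\begin{equation}\label{forward}
\Gamma=\frac12\int_k\int\frac{d^3q}{(2\pi)^3}
\frac{n(|{\bf q}|)}{|{\bf q}|}\;
\tr\left[D^{(2)}-\frac{k^2\,D^{(1)}(k)D^{(1)}(-k)}
{k^4-4(q\cdot k)^2}\right]_{q^2=0}.
\end{equation}
We set $q=|{\bf q}|\,Q$, write $\gamma_{Qa}=Q^\mu\gamma_{\mu a}$ and so on,
and expand at large $|{\bf q}|$. The terms of degree two and zero are
\begin{align}
\Gamma^{T^4}&=\frac{N\pi^2T^4}{60}\int_k\left\langle
\frac{k^2|\gamma_{QQ}|^2}{4(Q\cdot k)^2}
+\frac12\gamma_{Qa}\gamma^{*a}_Q\right\rangle,\label{G4}\\
\Gamma^{T^2}&=\frac{T^2}{24}\int_kk^2\left\langle
\frac{N\,k^4|\gamma_{QQ}|^2}{16(Q\cdot k)^4}
+\frac{I\,k^2\gamma_{Qa}\gamma^{*a}_Q}{2(Q\cdot k)^2}
+\frac{2I-u}{4}\,\gamma_{\mu\nu}\gamma^{*\mu\nu}\right\rangle,\label{G2}
\end{align}
where the brackets average over the direction of ${\bf q}$. We call $c$ the
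cosine of its angle with ${\bf k}$. For a tensor mode, Eq.~(\ref{G4}) gives
the kernel
$M=2-\frac34r^2\langle(1-c^2)^2/(\zeta-c)^2\rangle=2-r^2+3r^4L$.

To evaluate (\ref{G2}), take $k$ time-like and go to its rest frame; other
momenta follow by continuation. There $\gamma$ is purely spatial, and $Q$
points along a unit vector ${\bf n}$. The squared sine of the angle between
${\bf n}$ and the boost axis is
\begin{equation}
S=\frac{r^2(1-c^2)}{(\zeta-c)^2}.
\end{equation}
For $4\Gamma_\gamma-6\Gamma_s$ we have $(N,I,u)=(2,4,3)$. With $\gamma$
normalized to one, the bracket in (\ref{G2}) is
\begin{equation}
F=\left\langle\tfrac18|\gamma_{ij}n_in_j|^2-2|\gamma_{ij}n_j|^2
+\tfrac54\right\rangle .
\end{equation}
The azimuthal averages for the three helicities are
\begin{equation}
\begin{array}{c|ccc}
\hbox{mode (helicity)}&A\ (2)&B\ (1)&C\ (0)\\ \hline
|\gamma_{ij}n_in_j|^2&\quad S^2/4\quad&\quad S(1-S)\quad&(2-3S)^2/6\\
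|\gamma_{ij}n_j|^2&S/2&(2-S)/4&(4-3S)/6
\end{array}
\end{equation}
so that
\begin{equation}
F_A=\left\langle\tfrac54-S+\tfrac1{32}S^2\right\rangle,\quad
F_B=\left\langle\tfrac14+\tfrac58S-\tfrac18S^2\right\rangle,\quad
F_C=\left\langle\tfrac34S+\tfrac3{16}S^2\right\rangle .
\end{equation}
Integration by parts in $c$ gives $\langle S\rangle=2r^2L$ and
$\langle S^2\rangle=\frac43r^2-4r^4L$, and Eqs.~(\ref{F}) follow.

Lastly, we project (\ref{pert}) onto the space orthogonal to $k$, using the
unit vector $(\bk,k_0\hat{\bf k})/\sqrt{k^2}$, and remove the trace. The
squared norms of the three helicity components are $|h_{ij}|^2$,
$2|V_i|^2/r^2$ and $8|\Psi+\Phi|^2/3r^4$, which gives (\ref{quad}).

As a check, for the photon values $(2,1,1)$ the tensor kernel in (\ref{G2})
is $\frac14-\frac12r^2L+\frac1{24}r^2-\frac18r^4L$. This agrees with
Ref.~\cite{Almeida}, including the normalization, up to the overall sign
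convention for the self-energy.

\begin{thebibliography}{99}
\bibitem{Rebhan} A. Rebhan, Nucl. Phys. B {\bf 351}, 706 (1991).
\bibitem{BFT} J. Frenkel and J. C. Taylor, Z. Phys. C {\bf 49}, 515 (1991);
F. T. Brandt, J. Frenkel and J. C. Taylor, Nucl. Phys. B {\bf 437}, 433
(1995).
\bibitem{KKR} R. Kobes, G. Kunstatter and A. Rebhan, Nucl. Phys. B
{\bf 355}, 1 (1991).
\bibitem{KR} U. Kraemmer and A. Rebhan, Phys. Rev. Lett. {\bf 67}, 793
(1991); A. Rebhan, Nucl. Phys. B {\bf 368}, 479 (1992); A. Rebhan and
D. J. Schwarz, Phys. Rev. D {\bf 50}, 2541 (1994).
\bibitem{Weinberg} S. Weinberg, Phys. Rev. D {\bf 69}, 023503 (2004).
\bibitem{Ota} A. Ota, H.-Y. Zhu and Y. Zhu, arXiv:2601.03631.
\bibitem{Almeida} A. P. de Almeida, F. T. Brandt and J. Frenkel, Phys. Rev.
D {\bf 49}, 4196 (1994), hep-th/9309098.
\bibitem{BF} F. T. Brandt and J. Frenkel, Phys. Rev. D {\bf 58}, 085012
(1998), hep-th/9803155.
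\bibitem{BCM} F. T. Brandt, B. Cuadros-Melgar and F. R. Machado, Phys. Rev.
D {\bf 67}, 125006 (2003), hep-th/0210125.
\bibitem{BFMS} F. T. Brandt, J. Frenkel, D. G. C. McKeon and
G. S. S. Sakoda, arXiv:2304.00166.
\bibitem{Wigner} R. Ito, K. Mameda and N. Yamamoto, arXiv:2605.19817;
M. Mehraeen, arXiv:2609.15237.
\bibitem{NRS} H. Nachbagauer, A. Rebhan and D. J. Schwarz, Phys. Rev. D
{\bf 53}, 882 (1996).
\bibitem{twoloop} S. Carignano, M. E. Carrington and J. Soto, Phys. Lett. B
{\bf 801}, 135193 (2020); T. Gorda, R. Paatelainen, S. S\"appi and
K. Sepp\"anen, arXiv:2304.09187.
\bibitem{Ekstedt} A. Ekstedt, JHEP {\bf 06}, 135 (2023).
\bibitem{BI} J.-P. Blaizot and E. Iancu, Phys. Rep. {\bf 359}, 355 (2002).
\bibitem{tHV} G. 't Hooft and M. Veltman, Ann. Inst. H. Poincar\'e A
{\bf 20}, 69 (1974).
\bibitem{CD} S. M. Christensen and M. J. Duff, Nucl. Phys. B {\bf 154}, 301
(1979).
\bibitem{HS} T. J. Hollowood and G. M. Shore, Nucl. Phys. B {\bf 795}, 138
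(2008).
\bibitem{APV} D. Arteaga, R. Parentani and E. Verdaguer, Phys. Rev. D
{\bf 70}, 044019 (2004), gr-qc/0311065.
\bibitem{Peters} P. J. Westervelt, Phys. Rev. D {\bf 3}, 2319 (1971);
P. C. Peters, Phys. Rev. D {\bf 13}, 775 (1976).
\end{thebibliography}

\end{document}
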